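\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\js}{\langle s\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathscr C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Gravity versus segregation for the Vlasov-Navier-Stokes system on the whole space}
\author{Claude}
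\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time behavior of the Vlasov-Navier-Stokes system with gravity on $\R^3$, for a dilute cloud of particles with continuously distributed sizes. Gravity supplies energy at all times and no wall removes the particles. We prove that small regular data generate global solutions in which each particle relaxes to its own terminal velocity. The particle density decays like $1/t$ and the fluid velocity like $\log t/t$, and these rates are sharp. The cloud turns into a vertical filament with a limiting cross-section, and the trajectories depart from a uniform fall by an explicit multiple of $\log^2t$. The proof moves the straightening change of variables used in \cite{EHKM} from the velocity variable to the size variable. We also show that the decay estimates fail when all particles have the same size, however small the data.
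\end{abstract}

\section{Introduction}

Consider a cloud of small particles of various sizes, falling through an incompressible viscous fluid that fills $\R^3$. Its evolution is described by the Vlasov-Navier-Stokes system with gravity
\begin{align}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p&=F_f, \label{NS}\\
\dv u&=0,\label{NS2}\\
\partial_tf+v\cdot\nabla_xf+\dv_v\Big(\Big(\frac{u-v}{a}+\e\Big)f\Big)&=0,\label{Vlasov}
\end{align}
for $t>0$, $x,v\in\R^3$ and $a>0$. The local density and the Brinkman force are
\[
\rho_f(t,x):=\iint f\dd v\dd a,\qquad F_f(t,x):=\iint\frac{v-u(t,x)}{a}\,f\dd v\dd a .
\]

The unknowns $u(t,x)$ and $p(t,x)$ are the velocity and pressure of the fluid, and $f(t,x,v,a)$ is the distribution of the mass of the particles. The vector $\e=(0,0,1)$ is the gravity, so the third axis points downwards. The variable $a$ is the Stokes relaxation time of a particle. It is proportional to the square of the radius, and we call it the \emph{size}. In a fluid at rest, a particle of size $a$ has terminal velocity $a\e$.

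A size variable has been part of the kinetic description of sprays since Williams \cite{Wil}, and such sprays are called \emph{polydisperse}. We refer to \cite{BMM} for weak solutions to a Vlasov-Navier-Stokes model with variable radii. Most of the mathematical literature concerns the \emph{monodisperse} case $a=1$.

Without gravity, small solutions are well understood: the particles come to rest with respect to the fluid. This is known on the torus \cite{HKMM,BEHK}, on the whole space \cite{HK,Dan} and on bounded domains \cite{EHKM}. With gravity, the decay theorem of Ertzbischoff \cite{Ert} holds on a half-space whose floor absorbs the particles. To our knowledge, the large time behavior on the whole space with gravity has remained open for any distribution of sizes.

\medskip
\textbf{Main contribution of this paper.} We solve this problem for small, compactly supported polydisperse clouds. We obtain global existence, the exact decay rates, and the asymptotics of every trajectory up to an error that tends to zero. The stabilizing mechanism is \emph{segregation}. Particles of different sizes fall at different speeds, so the weight of the cloud is spread along a filament of length $t$. This dispersion acts in one direction only, and we show that it is just strong enough. We do not determine the dynamics of a monodisperse cloud, but we prove that it cannot obey the same estimates.

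\subsection{Notations and definitions}

We write $x=(x_h,x_3)\in\R^2\times\R$, and likewise for vector fields and derivatives. We set $\jt:=1+t$ and $\ell=\ell(t):=\log(3+t)$. Besides the norm $\|\cdot\|_\infty$ of $L^\infty(\R^3)$, we use
\[
\|g\|_{\star,q}:=\operatorname*{ess\,sup}_{x_3\in\R}\|g(\cdot,x_3)\|_{L^q(\R^2)},\qquad
\|g\|_Y:=\|g\|_\infty+\|g\|_{\star,1}.
\]
A number $R\ge2$ is fixed throughout, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on $R$.

\begin{definition}[Initial condition]
A pair $(u_0,f_0)$ is \emph{admissible} if $u_0\in L^1\cap W^{3,\infty}(\R^3)$ is divergence free and $f_0$ is a nonnegative $\CC^1$ function supported in
\[
\cS:=\{(y,v,a):\ |y|\le R,\ |v|\le R,\ R^{-1}\le a\le R\}.
\]
We then set
\[
\eps:=\|u_0\|_{L^1}+\|u_0\|_{W^{3,\infty}}+\|f_0\|_{\CC^1},\qquad M(a):=\iint f_0(y,v,a)\dd y\dd v .
\]
\end{definition}

Given $u\in\CC(\R^+;\CC^1_b)$ and a label $z=(y,v,a)$, the characteristic $(X,V)(t,z)$ is the solution of
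\begin{equation}\label{char}
\dot X=V,\qquad \dot V=\frac{u(t,X)-V}{a}+\e,\qquad (X,V)(0)=(y,v).
\end{equation}
The solution of \eqref{Vlasov} is the image of $f_0\dd z$ under $z\mapsto(X,V,a)$. Equivalently, $f(t,X,V,a)=e^{3t/a}f_0(z)$. We denote by $K_\tau$ the Oseen kernel, that is, the kernel of the heat semigroup composed with the Leray projection (see the Appendix).

\begin{definition}[Solution]\label{defsol}
A \emph{global solution} is a pair $(u,f)$ where $u\in\CC(\R^+;\CC^1_b)$, the function $f$ is given by the characteristics \eqref{char}, and
\begin{equation}\label{Duhamel}
u(t)=e^{t\Delta}u_0+\int_0^tK_{t-s}*F_f(s)\dd s-\int_0^t\nabla K_{t-s}*(u\otimes u)(s)\dd s .
\end{equation}
The last integrand stands for $K_{t-s}*\dv(u\otimes u)$, with the derivative on the kernel. Such a pair solves \eqref{NS}--\eqref{Vlasov} in the sense of distributions.
\end{definition}

\subsection{Bounded domains, the half-space and the whole space}

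We recall how the known results are obtained, and why gravity obstructs these arguments on $\R^3$.

\medskip
\textbullet\ \ On a bounded domain without gravity, Ertzbischoff, Han-Kwan and Moussa \cite{EHKM} build on \cite{CK,HKMM} and combine two facts. The energy decays as long as $\rho_f$ stays bounded. In turn, $\rho_f$ is bounded by a change of variables that straightens the characteristics, as long as
\begin{equation}\label{L1Lip}
\int_0^\infty\|\nabla u(t)\|_\infty\dd t\ll1 .
\end{equation}
A bootstrap closes the loop, and the limiting density is then read off from the asymptotic characteristics. Condition \eqref{L1Lip} is also central on the whole space \cite{HK,Dan}. The recent multiphase theories \cite{BEHK,Lem} allow distributions that are only measures in velocity.

\medskip
\textbullet\ \ With gravity, the energy balance becomes
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac12\int|u|^2+\frac12\int f|v|^2\Big)+\int|\nabla u|^2+\int f\,\frac{|v-u|^2}{a}=\int f\,v\cdot\e .
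\]
On the half-space, it is shown in \cite{Ert} that the particles leave through the floor fast enough to make the right-hand side harmless.

\medskip
\textbullet\ \ On the whole space the mass is conserved, so the fluid bears the entire weight of the cloud forever and the energy does not tend to zero. We shall see that \eqref{L1Lip} is false for every nontrivial solution that we construct. A closer analogue is the dispersive theory of the Vlasov-Poisson system by Bardos and Degond \cite{BD}, where the straightening argument originates. Logarithmic corrections to the trajectories are found there too \cite{ChK,IPWW}. In that setting the particles spread in three directions, whereas here friction erases the initial velocities and only the size can separate them. Segregation in falling polydisperse clouds is itself a known physical effect, see for instance \cite{FMYL}.

\subsection{Main results}

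\begin{theorem}\label{thm1}
There is $\eps_0=\eps_0(R)>0$ such that every admissible initial condition with $\eps\le\eps_0$ generates a unique global solution. For all $t\ge0$, it satisfies
\begin{gather*}
\|\rho_f(t)\|_\infty+\|\nabla u(t)\|_\infty\lesssim\frac{\eps}{\jt},\qquad
\|u(t)\|_\infty\lesssim\frac{\eps\,\ell(t)}{\jt},\\
\|\nabla u_h(t)\|_\infty+\|\partial_3u(t)\|_\infty\lesssim\frac{\eps}{\jt^{5/4}},
\end{gather*}
and $|v-a\e|\lesssim\ell(t)/\jt$ on the support of $f(t)$.
\end{theorem}

\begin{remark}
The initial velocities of the particles need not be small. The sizes may lie in an arbitrarily short interval, provided that $\eps\le\eps_0$.
\end{remark}

The next statement identifies the asymptotic state. With $\gamma_E$ denoting Euler's constant, we put
\begin{equation}\label{defb}
b(a):=\frac{\log4-\gamma_E}{4\pi}M(a)+\frac1{4\pi}\int_0^1\Big(\frac1{1-r}M\Big(\frac a{1-r}\Big)-M(a)\Big)\frac{\mathrm dr}{r}.
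\end{equation}

\begin{theorem}\label{thm2}
Let $(u,f)$ be the solution of Theorem \ref{thm1} and let $\kappa:=1/40$. There is a continuous map $X^\infty:\cS\to\R^3$ such that, uniformly in $z=(y,v,a)\in\cS$ as $t\to+\infty$,
\begin{align}
X_h(t,z)&=X^\infty_h(z)+O(t^{-\kappa}),\label{asXh}\\
X_3(t,z)&=at+\frac{M(a)}{8\pi}\log^2t+\Psi\big(X_h^\infty(z),a\big)\log t+X^\infty_3(z)+O(t^{-\kappa}).\label{asX3}
\end{align}
Here
\[
\Psi(x_h,a):=b(a)-\frac1{2\pi}\int_{\R^2}\log|x_h-q|\,\Phi(q,a)\dd q,
\]
where $\Phi(\cdot,a)$ is the image of $f_0(y,v,a)\dd y\dd v$ under $X_h^\infty(\cdot,\cdot,a)$. The function $\Phi$ is bounded and compactly supported.

Moreover, for every $A>0$, we have
\begin{equation}\label{asu}
u(t,x)=\frac1t\Big(\frac{M(\alpha)}{4\pi}\log t+\Psi(x_h,\alpha)\Big)\e+O(t^{-1-\kappa}),
\end{equation}
uniformly for $\alpha\in[R^{-1},R]$ and $|x-\alpha t\e|\le A\ell(t)^2$.
\end{theorem}

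\begin{corollary}\label{cor}
The image of $f(t)$ under $(x,v,a)\mapsto(x_h,x_3/t,v,a)$ converges, at rate $t^{-\kappa}$ in the Wasserstein distance $W_1$, to
\[
\Phi(x_h,a)\otimes\delta_{x_3=a}\otimes\delta_{v=a\e}.
\]
If $f_0\not\equiv0$, there is $c>0$, depending on the data, such that for large $t$
\[
\|\rho_f(t)\|_\infty\ge\frac ct,\qquad\|\nabla u(t)\|_\infty\ge\frac ct,\qquad\|u(t)\|_\infty\ge\frac{c\log t}{t}.
\]
\end{corollary}

Theorem \ref{thm1} gives $\int_0^t\|\nabla u\|_\infty\dd s\lesssim\eps\,\ell(t)$. Our last result shows that this bound requires a spread of sizes.

\begin{proposition}\label{mono}
Consider the monodisperse system, in which $a=1$ and there is no integration in $a$. Let $f_0(x,v)\ge0$ be bounded, compactly supported and nonzero. If $(u,f)$ is a global solution with $u$ bounded on $\R^+\times\R^3$, then
\[
\limsup_{t\to+\infty}\frac1{\log t}\int_0^t\|\nabla u(s)\|_\infty\dd s\ge\frac13 .
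\]
\end{proposition}

\medskip
\textbf{Strategy and outline of the paper.} We keep the scheme of \cite{EHKM}. A bound on $\nabla u$ straightens the characteristics, straightening bounds the moments, and the moments give back the bound on $\nabla u$. Two changes are needed to do without energy decay and without \eqref{L1Lip}.

The first is the choice of variables. Section \ref{traj} shows that $\partial_aX$ is close to $t\e$. In Section \ref{moments} we deduce that $(y_h,a)\mapsto X$ is injective with Jacobian of order $t$. The change of variables therefore yields the decay of $\rho_f$, and not only a bound.

The second is an anisotropic version of \eqref{L1Lip}. A vertical filament of weight drives a nearly vertical shear flow. Only the component $\nabla_hu_3$ fails to be integrable in time, and this component forms a nilpotent matrix. The other components gain decay from a vertical derivative of $\rho_f$. We obtain this gain by integrating by parts in $a$, in the spirit of the vector field method \cite{Smu}.

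Section \ref{prep} shows that convection and the inertia of the particles are negligible. The flow driven by the weight is estimated in Section \ref{deriv}, and the bootstrap is closed in Section \ref{end}. Section \ref{asym} proves Theorem \ref{thm2} and Corollary \ref{cor}, and Section \ref{single} proves Proposition \ref{mono}.

\section{The particle trajectories: towards segregation}\label{traj}

We first list the bounds to be propagated.

\begin{definition}
For $\eta>0$, let $\cB_\eta$ be the set of fields $u\in\CC(\R^+;\CC^2_b)$ such that, for all $t\ge0$,
\begin{align}
&\|u\|_\infty+\|\nabla^2u\|_\infty\le\eta\,\ell\jt^{-1},\qquad
\|\nabla u\|_\infty\le\eta\jt^{-1},\qquad
\|u\|_{\star,2}\le\eta\,\ell\jt^{-1/2},\label{B1}\\
&\|\nabla u_h\|_\infty+\|\partial_3u\|_\infty\le\eta\jt^{-5/4},\label{B2}\\
&\|\nabla\partial_3u\|_\infty\le\eta\,\ell\jt^{-5/4},\qquad
\|\partial_3^2u\|_\infty\le\eta\jt^{-4/3}.\label{B3}
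\end{align}
\end{definition}

Set $\chi_a(\tau):=1-e^{-\tau/a}$. Integrating \eqref{char} gives
\begin{align}
V(t)&=a\e+e^{-t/a}(v-a\e)+\frac1a\int_0^te^{-(t-s)/a}u(s,X(s))\dd s,\label{Vform}\\
X(t)&=y+at\e+a\chi_a(t)(v-a\e)+\int_0^t\chi_a(t-s)\,u(s,X(s))\dd s.\label{Xform}
\end{align}

\begin{lemma}\label{flow}
Let $u\in\cB_\eta$ with $\eta\le1/16$. For all $t\ge0$, $y\in\R^3$, $|v|\le R$ and $(2R)^{-1}\le a\le2R$,
\begin{align}
|X-y-at\e|&\lesssim\ell^2, & |V-a\e|+|\dot V|&\lesssim\ell\jt^{-1},\label{F0}\\
|\partial_y(X_h-y_h)|&\lesssim\eta, & |\partial_y(X_3-y_3)|&\lesssim\eta\,\ell,\label{Fy}\\
|\partial_aX-t\e|&\lesssim\jt^{3/4}, & |\partial_a^2X|&\lesssim\jt^{5/3},\label{Fa}\\
|\mathrm D^2_{y,a}X|&\lesssim\jt^3, & |\mathrm D_{y,a}\dot V|&\lesssim1.\label{Fcrude}
\end{align}
\end{lemma}

\begin{proof}
The bounds \eqref{F0} follow from \eqref{Vform}, \eqref{Xform}, \eqref{B1} and the identity $a\dot V=u(t,X)-(V-a\e)$.

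Each derivative $\xi$ of $X$ solves an equation of the form
\begin{equation}\label{Volterra}
\xi(t)=\xi^0(t)+\int_0^t\chi_a(t-s)\,\nabla u(s,X(s))\,\xi(s)\dd s .
\end{equation}
We claim that
\begin{equation}\label{Gronwall}
|\xi^0|\le B\jt^\mu\ \text{ with }\mu\ge1/8\quad\Longrightarrow\quad|\xi|\le2B\jt^\mu .
\end{equation}
Indeed, $0\le\chi_a\le1$, so $m:=\sup_{s\le t}\js^{-\mu}|\xi(s)|$ satisfies $m\le B+\eta m/\mu\le B+m/2$. We shall also use that $|\partial_a\chi_a(\tau)|+|\partial^2_a\chi_a(\tau)|\lesssim e^{-\tau/(4R)}$.

\medskip
\textbullet\ \ \emph{Derivatives in $y$.} By \eqref{Gronwall}, $|\partial_yX|\lesssim\jt^{1/8}$. We insert this in \eqref{Volterra} and use \eqref{B2}. The horizontal components give
\[
|\partial_y(X_h-y_h)|\lesssim\eta\int_0^t\js^{-5/4+1/8}\dd s\lesssim\eta .
\]
For the vertical component, we then have
\[
|\partial_y(X_3-y_3)|\lesssim\int_0^t\big(\|\nabla_hu_3\|_\infty|\partial_yX_h|+\|\partial_3u_3\|_\infty\js^{1/8}\big)\dd s\lesssim\eta\,\ell .
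\]

\textbullet\ \ \emph{Derivatives in $a$.} The function $\partial_aX-t\e$ solves \eqref{Volterra} with
\[
\xi^0=\partial_a\big(a\chi_a(t)(v-a\e)\big)+\int_0^t\partial_a\chi_a(t-s)\,u\dd s+\int_0^t\chi_a(t-s)\,s\,\partial_3u\dd s .
\]
The first two terms are bounded, and the third is $O(\jt^{3/4})$ by \eqref{B2}. This gives the first bound in \eqref{Fa}. In particular $|\nabla u|\,|\mathrm D_{y,a}X|\lesssim1$.

Consequently, $\partial_a^2X$ solves \eqref{Volterra} with
\[
\xi^0=O(1)+\int_0^t\chi_a(t-s)\,\nabla^2u\,[\partial_aX,\partial_aX]\dd s .
\]
Writing $\partial_aX=s\e+O(\js^{3/4})$, we bound the integrand by a constant times
\[
\js^2\|\partial_3^2u\|_\infty+\js^{7/4}\|\nabla\partial_3u\|_\infty+\js^{3/2}\|\nabla^2u\|_\infty\lesssim\js^{2/3}.
\]
The second bound in \eqref{Fa} follows from \eqref{Gronwall}.

\medskip
\textbullet\ \ \emph{Rough bounds.} For any second derivative in $(y,a)$, the same computation gives $|\xi^0|\lesssim1+\int_0^t\js^2\dd s$. Finally, differentiating \eqref{Vform} and \eqref{char} gives $|\mathrm D_{y,a}V|+|\mathrm D_{y,a}\dot V|\lesssim1$.
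\end{proof}

\section{Change of variable in size and bounds on moments}\label{moments}

For a bounded function $g$ supported in $\cS$, we denote by $[g]_t$ the image of $g\dd z$ under $X(t,\cdot)$:
\[
\int_{\R^3}\psi\,[g]_t\dd x=\int\psi(X(t,z))\,g(z)\dd z .
\]
When $g$ has continuous derivatives in $(y,a)$, we set $N(g):=\|g\|_\infty+\|\mathrm D_{y,a}g\|_\infty$. Since $(V-u(t,X))/a=\e-\dot V$, the moments of $f$ are
\begin{equation}\label{force}
\rho:=\rho_f=[f_0]_t,\qquad F_f=\rho\,\e-F',\qquad F':=[\dot Vf_0]_t .
\end{equation}
Thus the Brinkman force is the weight of the cloud minus an inertial correction.

\subsection{Straightening the flow}

\begin{proposition}\label{straight}
There are $T_1\ge2$ and $\eta_0\in(0,1/16]$, depending only on $R$, such that for $u\in\cB_{\eta_0}$ and $t\ge0$,
\begin{equation}\label{push}
\|[g]_t\|_Y\lesssim\jt^{-1}\|g\|_\infty,\qquad\|\nabla[g]_t\|_Y\lesssim\jt^3N(g).
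\end{equation}
Moreover, for the labels of Lemma \ref{flow}, we have $|\partial_{y_h}X_h-\mathrm I|\le1/4$ for all $t$, and $\partial_aX_3\ge t/2$ for $t\ge T_1$.
\end{proposition}

\begin{proof}
By \eqref{Fy}, $|\partial_{y_h}X_h-\mathrm I|\le1/4$ if $\eta_0$ is small.

\medskip
\textbullet\ \ \emph{Large times.} Fix $(y_3,v)$ and consider $X$ as a function of $\zeta:=(y_h,a)$, which ranges over the convex set $\R^2\times[(2R)^{-1},2R]$. Let $L:=t^{1/8}$. The map $(y_h,ta/L)\mapsto(X_h,X_3/L)$ has Jacobian matrix
\[
J=\begin{pmatrix}\partial_{y_h}X_h& Lt^{-1}\partial_aX_h\\ L^{-1}\partial_{y_h}X_3&t^{-1}\partial_aX_3\end{pmatrix}
=\begin{pmatrix}\partial_{y_h}X_h&O(t^{-1/8})\\ O(\ell t^{-1/8})&1+O(t^{-1/4})\end{pmatrix},
\]
by \eqref{Fy} and \eqref{Fa}. We choose $T_1$ so that $|J-\mathrm I|\le1/2$ for $t\ge T_1$. Then $\zeta\mapsto X$ is injective, and
\[
\det\mathrm D_\zeta X\ge t/8,\qquad|(\mathrm D_\zeta X)^{-1}|\le2,\qquad\partial_aX_3\ge t/2 .
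\]
Changing variables from $\zeta$ to $X$ and integrating over the bounded range of $(y_3,v)$, we get $\|[g]_t\|_\infty\lesssim t^{-1}\|g\|_\infty$.

Next, $\|[g]_t\|_{\star,1}$ is at most the supremum of the density of the image of $|g|\dd z$ under $X_3$. Changing variables from $a$ to $X_3$ at fixed $(y,v)$ bounds it by $Ct^{-1}\|g\|_\infty$.

Finally, let $c_i$ be the $i$-th column of $(\mathrm D_\zeta X)^{-1}$. Then $(\partial_i\psi)(X)=c_i\cdot\nabla_\zeta(\psi(X))$, so
\[
\partial_i[g]_t=[\dv_\zeta(g\,c_i)]_t .
\]
Since $|\mathrm D_\zeta c_i|\lesssim\jt^3$ by \eqref{Fcrude}, the second bound in \eqref{push} follows from the first.

\medskip
\textbullet\ \ \emph{Small times.} After reducing $\eta_0$, \eqref{Fy} gives $|\partial_yX-\mathrm I|\le1/2$ for $t\le T_1$. We repeat the argument with $\zeta=y$ and $(v,a)$ fixed. The function $[g]_t$ is supported in a ball of radius $O(1)$, so its norm in $Y$ is controlled by its supremum.
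\end{proof}

From now on $u\in\cB_\eta$ with $\eta\le\eta_0$. Proposition \ref{straight} and Lemma \ref{flow} give
\begin{equation}\label{rho}
\begin{gathered}
\|\rho\|_Y\lesssim\eps\jt^{-1},\qquad\|F'\|_Y\lesssim\eps\ell\jt^{-2},\qquad\|F'\|_{L^1}\lesssim\eps\ell\jt^{-1},\\
\|\nabla\rho\|_Y+\|\nabla F'\|_Y\lesssim\eps\jt^3 .
\end{gathered}
\end{equation}

\subsection{Vertical derivatives of the local density}

\begin{proposition}\label{vertical}
For $t\ge T_1$, we can write
\[
\partial_3\rho=A_0-\dv_hA_1,\qquad\partial_3A_1=A_2-\dv_hA_3,
\]
where
\begin{gather*}
\|A_0\|_Y+\|A_2\|_Y\lesssim\eps t^{-4/3},\qquad\|A_1\|_Y\lesssim\eps t^{-5/4},\qquad\|A_3\|_Y\lesssim\eps t^{-3/2},\\
\|\nabla A_1\|_\infty+\|\nabla A_3\|_\infty\lesssim\eps t^5 .
\end{gather*}
\end{proposition}

\begin{proof}
Introduce the slope of the filament, $\theta:=\partial_aX_h/\partial_aX_3\in\R^2$, and the operator $\mathcal Dg:=\partial_a(g/\partial_aX_3)$. For a test function $\psi$, the chain rule reads
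\[
(\partial_3\psi)(X)=\frac{\partial_a(\psi(X))}{\partial_aX_3}-\theta\cdot(\nabla_h\psi)(X).
\]
We multiply by $g$ and integrate by parts in $a$, which gives
\[
\partial_3[g]_t=[\mathcal Dg]_t-\dv_h[\theta g]_t .
\]
Taking $g=f_0$ and then $g=\theta f_0$, we obtain the two identities with
\[
A_0=[\mathcal Df_0]_t,\qquad A_1=[\theta f_0]_t,\qquad A_2=[\mathcal D(\theta f_0)]_t,\qquad A_3=[\theta\otimes\theta\,f_0]_t .
\]
By \eqref{Fa}, \eqref{Fcrude} and $\partial_aX_3\ge t/2$,
\[
|\theta|\lesssim t^{-1/4},\qquad|\partial_a\theta|\lesssim t^{2/3},\qquad\Big|\partial_a\frac1{\partial_aX_3}\Big|\lesssim t^{-1/3},\qquad|\mathrm D_{y,a}\theta|\lesssim t^2 .
\]
Hence $|\mathcal Df_0|+|\mathcal D(\theta f_0)|\lesssim\eps t^{-1/3}$, and \eqref{push} gives all the bounds.
\end{proof}

The horizontal divergences must be kept in this form. They will be moved onto the Oseen kernel, and this avoids a logarithmic loss that would prevent the bootstrap from closing.

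\section{Preparation for the bootstrap}\label{prep}

Given $u$, let $\cT u$ be the right-hand side of \eqref{Duhamel}, with $f$ transported by the characteristics of $u$. According to \eqref{force}, we split it as
\begin{equation}\label{split}
\cT u=U+w,\qquad U(t):=\int_0^tK_{t-s}*\rho(s)\,\e\dd s .
\end{equation}
The remainder $w$ collects the contributions of $u_0$, $F'$ and $u\otimes u$.

As recalled in the Appendix, $K_\tau=\nabla^2\Gamma_\tau-(\Delta\Gamma_\tau)\mathrm I$ for a radial function $\Gamma_\tau$. We write $H^j_\tau$ for any linear combination, with fixed constant coefficients, of derivatives of order $2+j$ of $\Gamma_\tau$. The entries of $\nabla^jK_\tau$ are of this type. For $t\ge4$, the contribution of the recent past is denoted by
\[
\cK^jg(t):=\int_{t/2}^tH^j_{t-s}*g(s)\dd s .
\]

\begin{lemme*}\end{lemme*}
\begin{lemma}\label{recent}
Let $t\ge4$ and assume that $\|g(s)\|_Y\le B$ for $s\in[t/2,t]$. Then
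\[
\|\cK^0g(t)\|_\infty\lesssim B\ell(t),\qquad\|\cK^1g(t)\|_\infty\lesssim B .
\]
If in addition $\|\nabla g(s)\|_\infty\le Bt^7$ on $[t/2,t]$, then $\|\cK^2g(t)\|_\infty\lesssim B\ell(t)$.
\end{lemma}

\begin{proof}
Let $\tau=t-s$. By \eqref{K1}, the times $\tau\ge1$ contribute at most $CB\int_1^t\tau^{-1-j/2}\dd\tau$. For $\tau\le1$, we use \eqref{K3} if $j=0$ and \eqref{K2} if $j=1$.

For $j=2$ and $\tau\le1$, \eqref{K2} applied to $g$ and to $\nabla g$ gives
\[
\|H^2_\tau*g\|_\infty\lesssim B\min(\tau^{-1},t^7\tau^{-1/2}).
\]
We conclude by splitting the integral at $\tau=t^{-14}$.
\end{proof}

\begin{proposition}\label{remainder}
Let $u\in\cB_\eta$ with $\eta\le\eta_0$. For all $t\ge0$,
\[
\|w(t)\|_{\CC^2}\lesssim(\eps+\eta^2)\,\ell^3\jt^{-3/2},\qquad\|\cT u(t)\|_{\star,2}\lesssim(\eps+\eta^2)\,\ell\jt^{-1/2}.
\]
\end{proposition}

\begin{proof}
We treat the three terms of \eqref{Duhamel} in turn.

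\medskip
\textbullet\ \ \emph{The initial velocity.} The heat kernel bounds give $\|e^{t\Delta}u_0\|_{\CC^2}\lesssim\eps\jt^{-3/2}$, as well as $\|e^{t\Delta}u_0\|_{\star,2}\lesssim\eps t^{-1}$. We also have
\[
\|e^{t\Delta}u_0\|_{\star,2}^2\le\|u_0\|_{\star,2}^2\le2\|u_0\|_{L^1}\|\partial_3u_0\|_\infty\lesssim\eps^2 .
\]

\textbullet\ \ \emph{The Brinkman force.} By \eqref{K4} and \eqref{rho}, the $\|\cdot\|_{\star,2}$ norm of the contribution of $F_f$ is at most
\[
C\eps\int_0^t(t-s)^{-1/2}\js^{-1}\dd s\lesssim\eps\ell\jt^{-1/2}.
\]
We now bound the contribution of $F'$ in $\CC^2$. For $t\le4$, it is $O(\eps)$ by \eqref{K3} and \eqref{K2}, one derivative being placed on $F'$ in the case of second derivatives. Let $t\ge4$. For $s\le t/2$ we have $\|H^j_{t-s}\|_\infty\lesssim t^{-3/2}$, so the $L^1$ bound in \eqref{rho} gives $O(\eps\ell^2t^{-3/2})$. For $s\ge t/2$, Lemma \ref{recent} with $B=C\eps\ell t^{-2}$ gives $O(\eps\ell^2t^{-2})$.

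\medskip
\textbullet\ \ \emph{The convection term.} By \eqref{B1},
\begin{gather*}
\|u\otimes u\|_{\CC^2}\lesssim\eta^2\ell^2\js^{-2},\qquad\|u\otimes u\|_{\star,2}\lesssim\eta^2\ell^2\js^{-3/2},\\
\|u\otimes u\|_{\star,1}\lesssim\eta^2\ell^2\js^{-1}.
\end{gather*}
For $t\le4$, the first two bounds and \eqref{K2} show that its contribution is $O(\eta^2)$ in both norms. Let $t\ge4$. For $s\ge t/2$, the same bounds give $O(\eta^2\ell^2t^{-3/2})$ in $\CC^2$ and $O(\eta^2\ell^2t^{-1})$ in $\|\cdot\|_{\star,2}$. For $s\le t/2$, we use the third bound with all derivatives on the kernel. By \eqref{K1} and \eqref{K4}, we get $O(\eta^2\ell^3t^{-3/2})$ in $\CC^2$ and $O(\eta^2\ell^3t^{-1})$ in $\|\cdot\|_{\star,2}$.
\end{proof}

\section{Estimates for the derivatives of the fluid velocity}\label{deriv}

\begin{proposition}\label{main}
If $u\in\cB_\eta$ with $\eta\le\eta_0$, then $U$ satisfies the $L^\infty$ bounds of \eqref{B1}--\eqref{B3} with $C\eps$ in place of $\eta$, where $C$ depends only on $R$.
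\end{proposition}

\begin{proof}
For $t\le2T_1$, the bounds \eqref{rho}, \eqref{K2} and \eqref{K3} give $\|U(t)\|_{\CC^2}\lesssim\eps$. Let $t\ge2T_1$, and write $U=U^{\rm o}+U^{\rm r}$, where the old part $U^{\rm o}$ is the integral over $[0,t/2]$. By \eqref{K1} and \eqref{rho},
\[
\|\nabla^jU^{\rm o}(t)\|_\infty\lesssim\eps\,\ell\,t^{-1-j/2},\qquad j=0,1,2,
\]
which is enough for all the bounds. It remains to estimate the recent part $U^{\rm r}$.

\medskip
\textbullet\ \ \emph{Proof of \eqref{B1}.} The function $\nabla^jU^{\rm r}$ is of the form $\cK^j\rho$. Lemma \ref{recent} with $B=C\eps/t$ yields
\[
\|U^{\rm r}\|_\infty+\|\nabla^2U^{\rm r}\|_\infty\lesssim\eps\ell/t,\qquad\|\nabla U^{\rm r}\|_\infty\lesssim\eps/t .
\]

\textbullet\ \ \emph{Proof of \eqref{B2}.} Because the weight is vertical, the horizontal part of $K_\tau\e$ is $\nabla_h\partial_3\Gamma_\tau$. Therefore
\[
\nabla U^{\rm r}_h=\int_{t/2}^t\nabla\nabla_h\Gamma_{t-s}*\partial_3\rho(s)\dd s .
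\]
Both $\nabla U^{\rm r}_h$ and $\partial_3U^{\rm r}$ are thus of the form $\cK^0\partial_3\rho$. By Proposition \ref{vertical}, they are of the form $\cK^0A_0+\cK^1A_1$, and Lemma \ref{recent} gives
\[
\|\nabla U^{\rm r}_h\|_\infty+\|\partial_3U^{\rm r}\|_\infty\lesssim\eps\,(\ell t^{-4/3}+t^{-5/4})\lesssim\eps t^{-5/4}.
\]

\textbullet\ \ \emph{Proof of \eqref{B3}.} In the same way, $\nabla\partial_3U^{\rm r}$ is of the form $\cK^1A_0+\cK^2A_1$, so
\[
\|\nabla\partial_3U^{\rm r}\|_\infty\lesssim\eps\,(t^{-4/3}+\ell t^{-5/4})\lesssim\eps\ell t^{-5/4}.
\]
For $\partial_3^2U^{\rm r}$ we use both identities of Proposition \ref{vertical}. This function is of the form
\[
\cK^1A_0+\cK^1\partial_3A_1=\cK^1A_0+\cK^1A_2+\cK^2A_3,
\]
whence $\|\partial_3^2U^{\rm r}\|_\infty\lesssim\eps\,(t^{-4/3}+\ell t^{-3/2})\lesssim\eps t^{-4/3}$.
\end{proof}

\section{End of the proof of Theorem \ref{thm1}}\label{end}

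We need a stability estimate, which does not require smallness.

\begin{lemma}\label{stab}
Let $u^0,u^1\in\CC([0,T];\CC^1_b)$ and $d(t):=\sup_{s\le t}\|u^1(s)-u^0(s)\|_\infty$. Then
\[
\|\cT u^1(t)-\cT u^0(t)\|_\infty\le C_T\int_0^t(t-s)^{-1/2}d(s)\dd s,\qquad t\le T,
\]
where $C_T$ depends only on $T$, the data, and the $\CC^1$ bounds of $u^0$ and $u^1$.
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$, consider the characteristics and the distribution $f^\lambda$ associated with the field $(1-\lambda)u^0+\lambda u^1$. Gr\"onwall's lemma gives $|\partial_\lambda X|+|\partial_\lambda\dot V|\le C_Td(t)$. The functions $f^\lambda$ are bounded by $e^{3RT}\|f_0\|_\infty$ and supported in a fixed compact set. Hence $\|[gf_0]_t\|_Y\le C_T\|g\|_\infty$ for every bounded $g$.

Differentiating \eqref{force} in $\lambda$, we find
\[
\partial_\lambda F_{f^\lambda}=-[\partial_\lambda\dot V\,f_0]_t-\dv\big[(\e-\dot V)\otimes\partial_\lambda X\,f_0\big]_t ,
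\]
and both brackets are $O(d(t))$ in $Y$. Also $\|u^1\otimes u^1-u^0\otimes u^0\|_\infty\le C_Td(t)$. We conclude with \eqref{K2} and \eqref{K3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u\in\cB_\eta$ with $\eta\le\eta_0$. We first check the regularity of $\cT u$. The functions $\nabla F_f$ and $\nabla^2(u\otimes u)$ are bounded on bounded time intervals. Interpolating in \eqref{K2}, we have $\|H^1_\tau*g\|_{\CC^{0,1/2}}\lesssim(\tau^{-1/2}+\tau^{-3/4})\|g\|_\infty$. So $\cT u$ is bounded in $\CC^{2,1/2}$ on bounded time intervals, uniformly in $u\in\cB_\eta$. As it is continuous in time with values in $L^\infty$, it belongs to $\CC(\R^+;\CC^2_b)$.

By Propositions \ref{remainder} and \ref{main}, there is $C_1=C_1(R)$ such that $\cT u\in\cB_{C_1(\eps+\eta^2)}$. We take $\eta:=2C_1\eps$, and we choose $\eps_0$ so that $2C_1\eps_0\le\eta_0$ and $4C_1^2\eps_0\le1$. Then $\cT$ maps $\cB_\eta$ into itself.

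Let $u^{(0)}:=0$ and $u^{(n+1)}:=\cT u^{(n)}$. Iterating Lemma \ref{stab}, we get
\[
\sup_{t\le T}\|u^{(n+1)}-u^{(n)}\|_\infty\le\frac{C_T^{\,n+1}}{\sqrt{n!}}
\]
with a new constant $C_T$. The sequence thus converges uniformly on $[0,T]\times\R^3$. By the $\CC^{2,1/2}$ bound, it converges in $\CC([0,T];\CC^2_b)$. Its limit $u$ belongs to $\cB_\eta$ and satisfies $u=\cT u$.

The estimates of the theorem follow from \eqref{B1}, \eqref{B2}, \eqref{F0} and \eqref{rho}. Uniqueness in the class of Definition \ref{defsol} follows from Lemma \ref{stab}.
\end{proof}

\section{Further description of the asymptotic local density}\label{asym}

Let $(u,f)$ be the solution just constructed, and fix $A>0$. In this section $t$ is large, and the constants may also depend on $A$.

For $\alpha\in[R^{-1},R]$, let $\Phi_t(\cdot,\alpha)$ be the image of $f_0(y,v,\alpha)\dd y\dd v$ under $X_h(t,\cdot,\cdot,\alpha)$. It has mass $M(\alpha)$, and it is supported in a disc of radius $O(\ell^2)$ by \eqref{F0}. Since $|\partial_{y_h}X_h-\mathrm I|\le1/4$, it has a density, and
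\begin{equation}\label{Phibound}
\|\Phi_t(\cdot,\alpha)\|_{L^\infty(\R^2)}\lesssim\eps .
\end{equation}
We define $\Psi_t$ like $\Psi$, with $\Phi_t$ in place of $\Phi$.

\begin{proposition}\label{profile}
Uniformly for $\alpha\in[R^{-1},R]$ and $|x-\alpha t\e|\le A\ell(t)^2$,
\[
u(t,x)=\frac1t\Big(\frac{M(\alpha)}{4\pi}\log t+\Psi_t(x_h,\alpha)\Big)\e+O(t^{-1-\kappa}).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{remainder}, it suffices to expand
\[
U(t,x)=\int_0^tI(\tau)\dd\tau,\qquad I(\tau):=\int K_\tau\big(x-X(s,z)\big)\,\e\,f_0(z)\dd z,\qquad s:=t-\tau .
\]
Let $\gamma:=1/16$, so that $\kappa<\gamma/2$. We distinguish three ranges of $\tau$.

\medskip
\textbullet\ \ \emph{The range $\tau\le t^{-\gamma}$.} By \eqref{K3} and \eqref{rho}, it contributes $O(t^{-1-3\gamma/4})$.

\medskip
\textbullet\ \ \emph{The range $t^{-\gamma}\le\tau\le t^\gamma$.} Here the cloud looks like a vertical cylinder. Fix $(y,v)$ and consider the integral in $a$. By \eqref{F0},
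\[
r:=x_3-X_3(s,y,v,a)=(\alpha-a)s+O(t^\gamma).
\]
If $|a-\alpha|\ge t^{3\gamma-1}$, then $|r|\ge t|a-\alpha|/2$. By \eqref{K0}, these sizes contribute $O(t^{-1-6\gamma})$ to $I(\tau)$.

In the window $|a-\alpha|\le t^{3\gamma-1}$, the bounds \eqref{F0} and \eqref{Fa} give
\[
|X_h(s,y,v,a)-X_h(t,y,v,\alpha)|\lesssim t^{3\gamma-1/4}=t^{-\gamma},\qquad-\partial_ar=t\,\big(1+O(t^{-1/4})\big).
\]
Moreover $|f_0(y,v,a)-f_0(y,v,\alpha)|\lesssim t^{3\gamma-1}$ there. We take $r$ as the variable of integration. Its range contains $[-t^{3\gamma}/2,t^{3\gamma}/2]$, so extending the integral to $\R$ costs $O(t^{-1-6\gamma})$. Using \eqref{K0} to estimate the substitutions and \eqref{K5} to integrate in $r$, we obtain
\[
I(\tau)=\frac{\e}{t}\,\big(g_\tau*\Phi_t(\cdot,\alpha)\big)(x_h)+\frac1t\,O\big(t^{-6\gamma}+t^{-\gamma}\tau^{-3/2}+t^{-1/4}\tau^{-1}\big),
\]
where $g_\tau(q):=(4\pi\tau)^{-1}e^{-|q|^2/4\tau}$ is the heat kernel of $\R^2$. The error integrates to $O(t^{-1-\gamma/2})$.

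By \eqref{Phibound}, we may extend the integral of the main term down to $\tau=0$ at a cost $O(t^{-1-\gamma})$. The expansion of the exponential integral gives
\[
\int_0^Tg_\tau(q)\dd\tau=\frac1{4\pi}\Big(\log\frac{4T}{|q|^2}-\gamma_E\Big)+O\Big(\frac{|q|^2}T\Big).
\]
We apply it with $T=t^\gamma$ and $|q|\lesssim\ell^2$. Up to $O(t^{-1-\gamma/2})$, this range therefore contributes
\begin{equation}\label{mid}
\frac{\e}{t}\Big(\frac{M(\alpha)}{4\pi}\big(\gamma\log t+\log4-\gamma_E\big)-\frac1{2\pi}\int_{\R^2}\log|x_h-q|\,\Phi_t(q,\alpha)\dd q\Big).
\end{equation}

\textbullet\ \ \emph{The range $\tau\ge t^\gamma$.} Here the cloud looks like a line. We have $x-X(s,z)=(\alpha t-as)\e+O(\ell(t)^2)$, and $\ell(t)^2=o(\sqrt\tau)$. By \eqref{K0}, dropping the $O(\ell(t)^2)$ changes $I(\tau)$ by at most
\[
C\ell(t)^2\int_{1/R}^R\big(\sqrt\tau+|\alpha t-as|\big)^{-4}\dd a\lesssim\ell(t)^2\,\tau^{-3/2}\js^{-1},
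\]
which integrates to $O(\ell^2t^{-1-\gamma/2})$. Since $\Gamma_\tau$ is radial, $K_\tau(r\e)\e=k_\tau(r)\e$ for a scalar function $k_\tau$. By \eqref{K5} and \eqref{K0},
\[
\int_\R k_\tau\dd r=\frac1{4\pi\tau},\qquad\int_\R|r\,k_\tau(r)|\dd r\lesssim\tau^{-1/2}.
\]
For $s\ge t/(2R^2)$, we deduce that
\[
\int k_\tau(\alpha t-as)M(a)\dd a=\frac1s\int_\R k_\tau(r)M\Big(\frac{\alpha t-r}s\Big)\dd r=\frac{M(\alpha t/s)}{4\pi\tau s}+O(t^{-2}\tau^{-1/2}).
\]
For $s\le t/(2R^2)$, the left-hand side is $O(t^{-3})$ and $M(\alpha t/s)=0$. These errors integrate to $O(t^{-3/2})$. Setting $\tau=rt$, the main term gives
\begin{multline}\label{far}
\frac{\e}{4\pi t}\int_{t^{\gamma-1}}^1M\Big(\frac\alpha{1-r}\Big)\frac{\mathrm dr}{r(1-r)}\\
=\frac{\e}{4\pi t}\Big((1-\gamma)M(\alpha)\log t+\int_0^1\Big(\frac1{1-r}M\Big(\frac\alpha{1-r}\Big)-M(\alpha)\Big)\frac{\mathrm dr}r\Big)+O(t^{\gamma-2}).
\end{multline}
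Adding \eqref{mid} and \eqref{far}, and recalling \eqref{defb}, we obtain the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As in the construction of asymptotic characteristics in \cite{HKMM,EHKM}, we start from the identity
\begin{equation}\label{XV}
X(t)+aV(t)=y+av+at\e+\int_0^tu(s,X(s))\dd s,
\end{equation}
in which $aV=a^2\e+O(\ell/t)$. By \eqref{F0}, Proposition \ref{profile} applies to $x=X(t,z)$ and $\alpha=a$, for all $z\in\cS$. Its main term is vertical, so $u_h(t,X(t))=O(t^{-1-\kappa})$. This proves \eqref{asXh}.

It follows that $\Phi_t(\cdot,\alpha)$ converges weakly to $\Phi(\cdot,\alpha)$, which is compactly supported and inherits \eqref{Phibound}. Next, we use the inequality
\[
\big|\log|q|-\log|q'|\big|\le|q-q'|\,\big(|q|^{-1}+|q'|^{-1}\big).
\]
The convolutions of $|q|^{-1}$ with $\Phi_t$ and $\Phi$ are uniformly bounded, by \eqref{Phibound} and the bound on the mass. Hence $|\Psi_t-\Psi|\lesssim t^{-\kappa}$, and $\Psi$ is Lipschitz in $x_h$, uniformly in $\alpha$. This proves \eqref{asu} and gives
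\[
u_3(t,X(t,z))=\frac{M(a)}{4\pi}\frac{\log t}t+\frac{\Psi(X_h^\infty(z),a)}t+O(t^{-1-\kappa}).
\]
Inserting this in \eqref{XV} yields \eqref{asX3}. The map $X_h^\infty$ is a uniform limit of continuous maps. So $\Psi$ is continuous, and then $X_3^\infty$ is also such a limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The two measures are the images of $f_0\dd z$ under the maps $(X_h,X_3/t,V,a)$ and $(X_h^\infty,a,a\e,a)$. These maps differ by $O(t^{-\kappa})$, which gives the convergence.

The mass is conserved and the support of $\rho_f(t)$ has volume $O(t)$, whence the first lower bound. Now choose $\alpha$ with $M(\alpha)>0$. Then \eqref{asu} gives the lower bound on $u$. Moreover $\Psi(\cdot,\alpha)$ tends to $-\infty$ at infinity, so it takes different values at two points $q$ and $q'$. Applying \eqref{asu} at $(q,\alpha t)$ and $(q',\alpha t)$ gives the lower bound on $\nabla u$.
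\end{proof}

\section{The case of a single size}\label{single}

If all particles have the same size and $\nabla u$ is too small, the cloud stays compact. The fluid then cannot carry its weight.

\begin{proof}[Proof of Proposition \ref{mono}]
Let $m>0$ be the total mass and $\Lambda(t):=\int_0^t\|\nabla u\|_\infty\dd s$. Suppose, by contradiction, that $\Lambda(t)\le\beta\log t$ for large $t$, with $0<\beta<1/3$. In this proof the constants depend on the solution.

Since $u$ is bounded, \eqref{Vform} shows that the velocities of the particles are bounded. Fix a characteristic $(\bar X,\bar V)$ issued from the support of $f_0$. By \eqref{Xform} and Gr\"onwall's lemma, every other such characteristic satisfies
\[
|X(t)-\bar X(t)|\le Ce^{\Lambda(t)}\le CT^\beta=:L,\qquad t\le T,
\]
when $T$ is large.

Let $\chi\in\CC_c^\infty(\R^3)$ be equal to $1$ near the closed unit ball. The field $\varphi:=\frac12\operatorname{curl}(\chi\,\e\times x)$ is divergence free and equal to $\e$ on that ball. We test \eqref{NS} against $\phi(t,x):=\varphi((x-\bar X(t))/L)$ on $[0,T]$. Since $\partial_t\phi=-\bar V\cdot\nabla\phi$, we get
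\[
\int_0^T\!\!\int F_f\cdot\phi=\Big[\int u\cdot\phi\Big]_0^T+\int_0^T\!\!\int\Big(\big((u-\bar V)\cdot\nabla u\big)\cdot\phi+\nabla u:\nabla\phi\Big).
\]
The right-hand side is at most $CL^3(1+\Lambda(T))\le CT^{3\beta}\log T$. As $\phi=\e$ on the cloud, \eqref{force} shows that the left-hand side equals
\[
\int_0^T\!\!\int(1-\dot V_3)\,f_0\dd y\dd v\dd t\ge mT-C .
\]
This is impossible for large $T$, because $3\beta<1$.
\end{proof}

\appendix
\section{Appendix: estimates on the Oseen kernel}

Let $G_\tau$ be the heat kernel of $\R^3$ and $\Gamma_\tau:=(-\Delta)^{-1}G_\tau=\int_\tau^\infty G_s\dd s$. The Oseen kernel is
\[
K_\tau=G_\tau\mathrm I+\nabla^2\Gamma_\tau=\nabla^2\Gamma_\tau-(\Delta\Gamma_\tau)\mathrm I .
\]
Integrating the bound $|\nabla^{2+j}G_s(x)|\le C_j(\sqrt s+|x|)^{-5-j}$ over $s\ge\tau$ gives the classical estimate
\begin{equation}\label{K0}
|H^j_\tau(x)|\le C_j(\sqrt\tau+|x|)^{-3-j}.
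\end{equation}

\begin{lemma}
For all $\tau>0$,
\begin{align}
\|H^j_\tau*g\|_\infty&\lesssim\tau^{-1-j/2}\|g\|_{\star,1}, &&0\le j\le3,\label{K1}\\
\|H^j_\tau*g\|_\infty&\lesssim\tau^{-j/2}\|g\|_\infty,\quad\|H^j_\tau*g\|_{\star,2}\lesssim\tau^{-j/2}\|g\|_{\star,2}, &&j=1,2,\label{K2}\\
\|H^0_\tau*g\|_\infty&\lesssim\tau^{-1/4}\|g\|_Y,\label{K3}\\
\|H^j_\tau*g\|_{\star,2}&\lesssim\tau^{-(1+j)/2}\|g\|_{\star,1}, &&j=0,1.\label{K4}
\end{align}
Moreover, with $g_\tau$ the heat kernel of $\R^2$,
\begin{equation}\label{K5}
\int_\R K_\tau(x_h,r)\,\e\dd r=g_\tau(x_h)\,\e .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{K0},
\[
\int_\R\|H^j_\tau(\cdot,r)\|_{L^\infty(\R^2)}\dd r\lesssim\tau^{-1-j/2},\qquad
\int_\R\|H^j_\tau(\cdot,r)\|_{L^2(\R^2)}\dd r\lesssim\tau^{-(1+j)/2},
\]
and $\|H^j_\tau\|_{L^1}\lesssim\tau^{-j/2}$ for $j\ge1$. Young's inequality in $x_h$ then gives \eqref{K1}, \eqref{K2} and \eqref{K4}.

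For $\tau\ge1$, \eqref{K3} follows from \eqref{K1}. For $\tau\le1$, the restriction of $H^0_\tau$ to the unit ball has $L^1$ norm $O(1+|\log\tau|)$. Outside this ball, $|H^0_\tau(x)|\lesssim(1+|x_3|)^{-3}$, and we use $\|g\|_{\star,1}$.

Finally, $K_\tau\e=G_\tau\e+\partial_3\nabla\Gamma_\tau$, and the last term has zero integral on vertical lines. This gives \eqref{K5}.
\end{proof}

\end{document}
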